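\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\curl}{\nabla\times}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{\bf Analogue tachyon in an arbitrary self-gravitating cloud}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study linear perturbations of an arbitrary smooth flow of a self-gravitating ideal fluid, with no symmetry assumption and no need for the Jeans swindle. The compression obeys an exact wave equation with a tachyonic mass term and explicit sources. We use it to find all clouds in which density perturbations respect the sound cone. They are exactly the clouds with uniform density, Hubble velocity field and isotropic pressure Hessian, a family that includes the homogeneous gas sphere. In every other cloud a localized disturbance changes the density at a distance immediately. The change appears at order at most six in the elapsed time, and six is optimal. A closed Klein--Gordon equation for the density exists exactly when the pressure is also uniform. We further treat Bose--Einstein condensates, and we show that at finite amplitude the sound cone is violated even in the exceptional clouds.
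\end{abstract}

\section{Introduction}

A tachyon field is a field with negative mass squared \cite{feinberg}. Its group velocity exceeds the speed of light, but its localized disturbances stay inside the light cone \cite{aks}. A negative mass squared therefore does not by itself produce signals outside the cone.

In analogue gravity the light cone is replaced by the sound cone. Unruh \cite{unruh} showed that sound in an irrotational barotropic flow is a massless scalar field in a curved metric. The gravitational potential is held fixed in this construction \cite{blv}. Signals that outrun sound have been discussed as models of tachyonic communication, with a second, faster medium supplying them \cite{bilson}.

Self-gravity supplies both a tachyonic mass and an instantaneous force. Datta \cite{datta} showed that the density perturbation of a static uniform Jeans cloud \cite{jeans} obeys the tachyonic Klein--Gordon equation in flat acoustic space-time, and inferred a violation of causality from its group velocity. The corresponding equation for an expanding uniform medium is due to Bonnor \cite{bonnor}. Pekeris \cite{pekeris} eliminated the potential from the normal-mode equations of a homogeneous gas sphere. Recent work on stratified clouds uses short-wavelength approximations \cite{nipoti,roshan}. Seismologists know that gravity moves the ground before elastic waves arrive, and that in a homogeneous medium this motion is a free fall \cite{vallee,kame}. The early gravity signal has also been used for inverse problems \cite{baldassari}. To our knowledge, the backgrounds on which self-gravitating sound obeys a local wave equation, or has a finite speed, have not been determined.

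The same questions arise for dark matter made of a Bose--Einstein condensate (BEC) \cite{bh,chavanis}. There too the tachyonic equation has been obtained for uniform backgrounds \cite{datta,bek}.

We answer both questions for all smooth flows, allowing time dependence, shear, vorticity, entropy gradients and any equation of state. Section 2 derives the general wave equation. Sections 3 and 4 exhibit a family of clouds in which density signals never outrun sound. Section 5 proves that there are no others (Theorem 1) and finds the exact range of validity of the Klein--Gordon description (Theorem 2). Sections 6 and 7 treat condensates and finite amplitudes.

\section{Linear Perturbations in an Arbitrary Cloud}

With $D=\partial_t+v\cdot\nabla$, the fluid equations are
\begin{equation}\label{fluid}
D\rho=-\rho\theta,\qquad Dp=-K\theta,\qquad Dv=-b-\nabla\Phi,\qquad \nabla^2\Psi=4\pi G\rho .
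\end{equation}
Here $\theta=\nabla\cdot v$, $b=\nabla p/\rho$ and $\Phi=\Psi+V$. The bulk modulus $K(\rho,p)=\rho c_s^2$ is any smooth positive function. Barotropic fluids are the case $p=P(\rho)$, $K=\rho P'(\rho)$. The external potential $V(t,x)$ is prescribed and may be zero. The Jeans swindle is the choice of $V$ that cancels the background $\Psi$. A \emph{cloud} is a smooth solution of \eqref{fluid} with $\rho>0$ on an open set $U$ of space-time.

We decompose the velocity gradient $A_{ij}=\partial_jv_i$ as
\[
Az=\tfrac13\theta z+\sigma z+\Omega\times z,\qquad \Omega=\tfrac12\curl v,
\]
where the shear $\sigma$ is symmetric and trace-free. A superscript $\circ$ denotes the trace-free part, and $M:N=M_{ij}N_{ij}$. Put $S_{ij}=\frac12(\partial_ib_j+\partial_jb_i)$, and let $E=(\nabla\nabla\Phi)^\circ$ be the tidal tensor. The gradient of Euler's equation gives the standard relations \cite{sss}
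\begin{align}
D\theta+\tr A^2+\nabla\cdot b+4\pi G\rho+\nabla^2V&=0,\label{ray}\\
D\Omega-(A-\theta)\Omega+\tfrac12\curl b&=0,\label{vort}\\
(\Omega\Omega)^\circ+S^\circ+E&=0\qquad\text{if }\sigma\equiv0.\label{shear}
\end{align}

We use the Lagrangian description of perturbations \cite{lbo,fs}. A prime denotes the perturbation at a fixed point, and $\psi=\Psi'$. The displacement $\xi$ satisfies $D\xi=v'+A\xi$. The perturbation of a quantity $f$ following a fluid element is $\hat f=f'+\xi\cdot\nabla f$, and it obeys
\begin{equation}\label{rules}
\widehat{Df}=D\hat f,\qquad \widehat{\partial_if}=\partial_i\hat f-(\partial_i\xi_j)\partial_jf,\qquad \hat v=D\xi .
\end{equation}
Write
\[
B_{ij}=\partial_j\xi_i,\qquad \chi=\nabla\cdot\xi,\qquad \zeta=\curl\xi .
\]
Since $\partial_jD=D\partial_j+A_{kj}\partial_k$, we have
\begin{equation}\label{Ahat}
\hat A=DB+BA-AB,\qquad \hat\theta=D\chi .
\end{equation}

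The continuity equation gives $D(\hat\rho/\rho+\chi)=0$. When $\hat\rho=-\rho\chi$, the pressure equation gives $D(\hat p+K\chi)=-\theta(\partial K/\partial p)(\hat p+K\chi)$. Hence the relations
\begin{equation}\label{adiab}
\hat\rho=-\rho\chi,\qquad \hat p=-K\chi
\end{equation}
hold at all times if they hold initially. We impose them throughout. This loses nothing in the study of causality: where $\rho',p',v'$ vanish initially, we may start with $\xi=0$, and \eqref{adiab} follows. The remaining equations are
\begin{gather}
D^2\xi=-\hat b-(\xi\cdot\nabla)\nabla\Phi-\nabla\psi,\qquad
\hat b_i=\chi b_i-\rho^{-1}\partial_i(K\chi)-b_j\partial_i\xi_j,\label{mom}\\
\nabla^2\psi=4\pi G\rho',\qquad \rho'=-\rho\chi-\xi\cdot\nabla\rho .\label{pois}
\end{gather}
A \emph{perturbation} is a smooth solution $(\xi,\psi)$ of \eqref{mom}--\eqref{pois} on an open subset of $U$. No boundary condition is imposed.

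We now perturb \eqref{ray}. By \eqref{Ahat},
\[
\widehat{\tr A^2}=2\tr(A\,DB)=\tfrac23\theta D\chi+2\sigma:DB-2\Omega\cdot D\zeta .
\]
By \eqref{rules}, \eqref{mom} and $\nabla^2\xi=\nabla\chi-\curl\zeta$,
\[
\widehat{\nabla\cdot b}=\chi\nabla\cdot b-\nabla\cdot\big(\rho^{-1}\nabla(K\chi)\big)+b\cdot\curl\zeta-2S:B .
\]
Also $2S:B=2S^\circ:B+\frac23\chi\nabla\cdot b$. Collecting terms, we find
\begin{equation}\label{master}
\boxed{\;L\chi=-2\sigma:DB+2\Omega\cdot D\zeta+2S^\circ:B-b\cdot\curl\zeta-\xi\cdot\nabla\nabla^2V,\;}
\end{equation}
where
\[
L\chi=D^2\chi+\tfrac23\theta D\chi-\nabla\cdot\big(\rho^{-1}\nabla(K\chi)\big)-\big(4\pi G\rho-\tfrac13\nabla\cdot b\big)\chi .
\]
Equation \eqref{master} is exact on every cloud. The principal part of $L$ is $D^2-c_s^2\nabla^2$, whose characteristics are the sound cones. The tachyonic term $-4\pi G\rho\chi$ is always present. The potential $\psi$ does not appear explicitly, but it drives $\xi$ and so enters the sources on the right.

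\section{Cloud of Uniform Density}

We first need an equation for $\zeta$. If $\sigma\equiv0$, the antisymmetric part of \eqref{Ahat} is
\begin{equation}\label{Omhat}
2\hat\Omega=D\zeta-\Omega\times\zeta .
\end{equation}
On any cloud, the perturbation of \eqref{vort} is
\begin{equation}\label{vorthat}
D\hat\Omega=\hat A\Omega+(A-\theta)\hat\Omega-\hat\theta\,\Omega-\tfrac12\widehat{\curl b}.
\end{equation}
Suppose that $\sigma\equiv0$ and $\nabla\rho\equiv0$. From $\curl b=\nabla\rho^{-1}\times\nabla p$ we get $\curl b=0$ and $\widehat{\curl b}=\nabla\chi\times b$. Equations \eqref{vort} and \eqref{Ahat} give
\[
D(B\Omega-\chi\Omega)=\hat A\Omega-\hat\theta\,\Omega+(A-\theta)(B\Omega-\chi\Omega).
\]
Subtract this from \eqref{vorthat} and set $J=2(\hat\Omega-B\Omega+\chi\Omega)$. The result is
\begin{equation}\label{zeta}
D\zeta-\Omega\times\zeta=2(\Omega\cdot\nabla)\xi-2\chi\Omega+J,\qquad DJ=(A-\theta)J+b\times\nabla\chi .
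\end{equation}

We call a cloud a \emph{Friedmann--Pekeris cloud} if, throughout $U$,
\begin{equation}\label{FP}
\nabla\rho=0,\qquad \partial_jv_i=H\delta_{ij},\qquad \partial_i\partial_jp=\rho\lambda\,\delta_{ij}
\end{equation}
for some functions $H$ and $\lambda$. Equality of mixed derivatives forces $\nabla H=\nabla\lambda=0$, and then \eqref{ray} gives $\nabla\nabla^2V=0$. Equations \eqref{master} and \eqref{zeta} reduce to a closed local system:
\begin{align}
D^2\chi+2HD\chi-\nabla^2(c_s^2\chi)-(4\pi G\rho-\lambda)\chi&=-\nabla\cdot(\zeta\times b),\label{sys1}\\
D^2\zeta+2HD\zeta&=b\times\nabla\chi .\label{sys2}
\end{align}
In these clouds $\rho'=\hat\rho=-\rho\chi$.

If also $\nabla p=0$, we speak of a \emph{Friedmann cloud}. Then \eqref{sys1} is Bonnor's equation \cite{bonnor}. With $\dot a/a=H$, it reads
\begin{equation}\label{KG}
\Big(\Box+\frac{4\pi G\rho\,a}{c_s^3}\Big)\chi=0,\qquad
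ds^2=\frac{c_s}{a}\big[-c_s^2dt^2+|dx-v\,dt|^2\big],
\end{equation}
where $\Box$ is the d'Alembertian of the displayed metric. The static case is the analogue tachyon of \cite{datta}.

The family \eqref{FP} also contains finite clouds with $V=0$. For $K=\gamma p$ and a constant $\kappa>0$, take $|x|<aR$ and
\[
\rho=\frac{\rho_*}{a^3},\qquad v=\frac{\dot a}{a}x,\qquad
p=\frac{\kappa\rho_*}{2a^{3\gamma}}\Big(R^2-\frac{|x|^2}{a^2}\Big),\qquad
\ddot a=\kappa a^{2-3\gamma}-\frac{4\pi G\rho_*}{3a^2}.
\]
These are the homologously moving homogeneous spheres. In the static case $\lambda=-4\pi G\rho/3$, so the tachyonic coefficient in \eqref{sys1} is $16\pi G\rho/3$. The normal modes of \eqref{sys1}--\eqref{sys2} then satisfy the equation of Pekeris \cite{pekeris}.

\section{Notion of Causality}

A \emph{lens} is a compact region of $U$ bounded by a base in a plane $t=t_0$ and a smooth top lying in $t\ge t_0$. The outward normal $(n_t,n)$ of the top must satisfy
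\begin{equation}\label{lens}
n_t+v\cdot n>c_s|n| .
\end{equation}
Thus sound cannot enter through the top. A quantity \emph{respects the sound cone} if it vanishes in every lens on whose base $\xi=D\xi=0$, for every perturbation defined near that lens. Nothing is assumed about $\psi$, which can be produced by disturbed matter far away.

\subsection*{Friedmann--Pekeris clouds respect the sound cone}

Let $\xi=D\xi=0$ on the base of a lens in such a cloud. Then $\chi,D\chi,\zeta,D\zeta$ vanish on the base. By \eqref{lens}, every flow line traced backwards from a point of the lens stays in the lens until it reaches the base. Put $h=c_s^2\chi$. Define a vector $F$ and a scalar $w$, both zero on the base, by
\begin{equation}\label{Fw}
(D+H)F=\nabla h-\zeta\times b,\qquad (D+2H)w=(4\pi G\rho-\lambda)\chi .
\end{equation}
Since $\nabla\cdot(D+H)F=(D+2H)\nabla\cdot F$, equation \eqref{sys1} says that $(D+2H)(D\chi-\nabla\cdot F-w)=0$. Therefore $D\chi=\nabla\cdot F+w$, that is,
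\begin{equation}\label{heq}
Dh=c_s^2(\nabla\cdot F+w)+hD\ln c_s^2 .
\end{equation}

The source $b\times\nabla\chi$ in \eqref{sys2} contains a derivative. We remove it by setting $Y=D\zeta-c_s^{-2}\,b\times F$. The terms containing $\nabla h$ cancel in $DY$, leaving
\[
DY=-2HD\zeta+h\,b\times\nabla c_s^{-2}+c_s^{-2}\,b\times(HF+\zeta\times b)-D(c_s^{-2}b)\times F .
\]
So $Dw$, $D\zeta$ and $DY$ are linear in $(h,F,w,\zeta,Y)$, with smooth coefficients and no derivatives.

Fix any units and let
\[
\mathcal E=\tfrac12\big(c_s^{-2}h^2+|F|^2+w^2+|\zeta|^2+|Y|^2\big).
\]
By \eqref{Fw} and \eqref{heq}, there is a constant $C$ such that
\[
\partial_t\mathcal E+\nabla\cdot(\mathcal Ev-hF)\le C\mathcal E
\]
in the lens. Multiply by $e^{-(C+1)t}$ and integrate over the lens. The base contributes nothing. The flux through the top is non-negative, by \eqref{lens} and $|hF|\le c_s\mathcal E$. Hence $\int e^{-(C+1)t}\mathcal E\le0$, and $\chi=0$ in the lens.

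The fluid in the lens may move, but its density does not change. In particular, the supersonic group velocity found in \cite{datta} is not a signal velocity, as one expects from \cite{aks}.

\subsection*{Distant disturbances}

For the converse we need test perturbations. A perturbation is \emph{quiet} at an event $(t_0,x_0)$ if $\xi=D\xi=0$ at time $t_0$ in a neighbourhood of $x_0$. Its initial potential $\psi_0$ is then harmonic near $x_0$. We establish two facts.

\medskip\noindent
(I) \emph{Let $Q$ be a compact set with $\{t_0\}\times Q\subset U$. For any smooth initial values of $\xi$ and $D\xi$ supported in $Q$, there is a perturbation near $\{t_0\}\times Q$ with these initial values, for which $\psi_0$ is the Newtonian potential of $\rho'$.}

\medskip
Without the force $-\nabla\psi$, the linearization of \eqref{fluid} is a symmetric hyperbolic system for $(p',v',\rho'-p'/c_s^2)$. Modify its coefficients away from $Q$, keeping this structure, so that they are constant outside a compact set. Choose $\varphi\in C_c^\infty(\mathbb R^3)$ equal to $1$ near $Q$. Put $\psi=-G|x|^{-1}*(\varphi\rho')$ and include the force $-\varphi\nabla\psi$.

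A linear symmetric hyperbolic system with such coefficients is well posed in every Sobolev space $H^k$ \cite{taylor}. The added force is a bounded operator on every $H^k$, so Duhamel iteration gives a smooth solution. Near $\{t_0\}\times Q$ it solves the unmodified equations. We choose its initial values according to \eqref{adiab} and recover $\xi$ from $D\xi=v'+A\xi$.

\medskip\noindent
(II) \emph{Let $\mathcal B$ be any closed ball in the cloud at time $t_0$, with $x_0\notin\mathcal B$. By a choice of initial displacement supported in $\mathcal B$, the first, second and third derivatives of $\psi_0$ at $x_0$ can be made any vector and any symmetric trace-free tensors, independently of one another.}

\medskip
For such a displacement,
\[
\psi_0(x)=-G\int\rho(z)\,\xi(z)\cdot\nabla_z|x-z|^{-1}\,d^3z .
\]
The attainable derivatives form a linear subspace. Suppose it is proper. Then there are harmonic polynomials $P_k$, homogeneous of degree $k=1,2,3$ and not all zero, with $\sum_kP_k(\partial)\psi_0(x_0)=0$ for all $\xi$. Consequently
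\[
\sum_kP_k(\partial_x)|x-z|^{-1}\Big|_{x=x_0}=\sum_k(-1)^k(2k-1)!!\,\frac{P_k(x_0-z)}{|x_0-z|^{2k+1}}
\]
is constant for $z\in\mathcal B$. By analyticity it is constant for all $z\ne x_0$. Its three terms are homogeneous of different negative degrees, so each vanishes. This is a contradiction.

\section{Violation of Causality}

Consider a perturbation that is quiet at $(0,x_0)$, and put $T=\nabla\nabla\psi_0$. We work near $x_0$. The symbol $O(t^k)$ means $t^k$ times a smooth function, so such remainders can be differentiated in space. Coefficients of powers of $t$ are evaluated at $t=0$.

At $t=0$ equation \eqref{mom} reduces to $D^2\xi=-\nabla\psi_0$. Since $\psi_0$ is harmonic,
\begin{equation}\label{lead}
\xi=-\tfrac12t^2\nabla\psi_0+O(t^3),\qquad B=-\tfrac12t^2T+O(t^3),\qquad \chi=O(t^3),\qquad \zeta=O(t^3).
\end{equation}
Every term of $L$ other than $\partial_t^2$ contains at most one time derivative. Comparing Taylor coefficients therefore gives the rule
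\begin{equation}\label{rule}
L\chi=t^kf(x)+O(t^{k+1})\quad\Longrightarrow\quad \chi=\frac{t^{k+2}f(x)}{(k+1)(k+2)}+O(t^{k+3}).
\end{equation}
We now compute the \emph{precursor}, the density change that appears before any sound can arrive.

\paragraph{Second order.} By \eqref{pois} and \eqref{lead},
\begin{equation}\label{p2}
\rho'=\tfrac12t^2\,\nabla\rho\cdot\nabla\psi_0+O(t^3).
\end{equation}
This term is the displacement of a stratified fluid, and it is absent from $\hat\rho$. The following terms are true compressions.

\paragraph{Third order.} The right side of \eqref{master} is $2t\,\sigma:T+O(t^2)$. Hence
\begin{equation}\label{p3}
\chi=\tfrac13t^3\,\sigma:T+O(t^4).
\end{equation}

\paragraph{Fourth order.} Suppose that $\sigma\equiv0$. By \eqref{Omhat}, $\hat\Omega=O(t^2)$. Also $\hat\theta$ and $\widehat{\curl b}$ are $O(t^2)$, while $\hat A=-tT+O(t^2)$. Equation \eqref{vorthat} then gives $\hat\Omega=-\frac12t^2T\Omega+O(t^3)$, and so
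\[
2\Omega\cdot D\zeta=4\Omega\cdot\hat\Omega=-2t^2\,\Omega\Omega:T+O(t^3).
\]
The right side of \eqref{master} is therefore
\[
t^2\big[-(2\Omega\Omega+S^\circ):T+\tfrac12\nabla\psi_0\cdot\nabla\nabla^2V\big]+O(t^3).
\]
Eliminating $S^\circ$ by \eqref{shear}, we obtain
\begin{equation}\label{p4}
\chi=\tfrac1{12}t^4\big[(E-\Omega\Omega):T+\tfrac12\nabla\psi_0\cdot\nabla\nabla^2V\big]+O(t^5).
\end{equation}

\paragraph{Clouds with no compression through fourth order.} Suppose that throughout $U$
\begin{equation}\label{cond}
\sigma=0,\qquad E=(\Omega\Omega)^\circ,\qquad \nabla\nabla^2V=0 .
\end{equation}
We show that $\theta$, $\Omega$ and $\rho$ are spatially uniform. Differentiating $\partial_iv_j+\partial_jv_i=\frac23\theta\delta_{ij}$ and permuting indices gives
\[
\partial_j\partial_kv_i=\tfrac13(\delta_{ij}\partial_k\theta+\delta_{ik}\partial_j\theta-\delta_{jk}\partial_i\theta).
\]
Thus $\partial_k\Omega_i=\epsilon_{ikm}\nu_m$, where $\nu=-\frac13\nabla\theta$. By \eqref{cond}, $\partial_i\partial_j\Phi=\Omega_i\Omega_j+q\,\delta_{ij}$ for some function $q$. Applying $\epsilon_{ljk}\partial_k$ gives
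\begin{equation}\label{integ}
3\Omega_i\nu_l-(\Omega\cdot\nu)\delta_{il}+\epsilon_{lik}\partial_kq=0 .
\end{equation}
Contract the symmetric part with $\Omega_i\nu_l$. This gives $3|\Omega|^2|\nu|^2+(\Omega\cdot\nu)^2=0$.

On the open set where $\nu\ne0$ we would therefore have $\Omega=0$, hence $\nabla\Omega=0$, hence $\nu=0$. So $\nu\equiv0$, and $\theta$ and $\Omega$ are uniform. Now \eqref{integ} gives $\nabla q=0$. It follows that $4\pi G\rho=|\Omega|^2+3q-\nabla^2V$ is uniform. Finally, \eqref{shear} gives
\begin{equation}\label{Srot}
S^\circ=-2(\Omega\Omega)^\circ .
\end{equation}

\paragraph{Sixth order.} We continue to assume \eqref{cond}, so that \eqref{zeta} applies. By \eqref{p4}, $\chi=O(t^5)$. Since $J=0$ at $t=0$, the second equation in \eqref{zeta} gives $J=O(t^6)$. Insert \eqref{zeta} and \eqref{Srot} into \eqref{master}. The terms $\pm4\,\Omega\cdot B\Omega$ cancel, and
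\begin{equation}\label{six}
L\chi=-\tfrac83|\Omega|^2\chi+2\Omega\cdot J-b\cdot\curl\zeta=-b\cdot\curl\zeta+O(t^5).
\end{equation}
The first equation in \eqref{zeta} becomes
\[
D\zeta-\Omega\times\zeta=2(\Omega\cdot\nabla)\xi+O(t^5).
\]
Since $\theta$ and $\Omega$ are uniform and $\sigma=0$, its curl is
\[
(D+\tfrac13\theta)\curl\zeta-\Omega\times(\curl\zeta)=2(\Omega\cdot\nabla)\zeta+O(t^5).
\]
Solving these in turn with \eqref{lead}, we find
\[
\zeta=-\tfrac13t^3(\Omega\cdot\nabla)\nabla\psi_0+O(t^4),\qquad
\curl\zeta=-\tfrac16t^4(\Omega\cdot\nabla)^2\nabla\psi_0+O(t^5).
\]
By \eqref{six} and \eqref{rule},
\begin{equation}\label{p6}
\chi=\tfrac1{180}t^6\,b_i\Omega_j\Omega_k\,\partial_i\partial_j\partial_k\psi_0+O(t^7).
\end{equation}

These formulas lead to the main result.

\begin{theorem}
Let $f$ denote either of the density perturbations $\rho'$ and $\hat\rho$. For any cloud, the following statements are equivalent.
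\begin{enumerate}
\item[(a)] $f$ respects the sound cone.
\item[(b)] Whenever a perturbation is quiet at an event $(t_0,x_0)$, $f$ vanishes for $t\ge t_0$ in some neighbourhood of that event.
\item[(c)] Whenever a perturbation is quiet at an event, $\partial_t^nf=0$ at that event for all $n\le6$.
\item[(d)] The cloud is a Friedmann--Pekeris cloud.
\end{enumerate}
The number $6$ cannot be replaced by $5$. If (d) fails on an open subset of $U$, then (c) fails at some event of that subset, and the disturbance can be confined initially to any ball of fluid not containing that point.
\end{theorem}

\begin{proof}
Section 4 proved that (d) implies (a). A small lens shows that (a) implies (b), and (b) clearly implies (c).

Assume (c). We use the perturbations supplied by (I) and (II) at every event. If $f=\rho'$, then \eqref{p2} gives $\nabla\rho\equiv0$, so $\rho'=\hat\rho$. In both cases, therefore, $\partial_t^n\chi=0$ for $n\le6$ at every quiet event. Equation \eqref{p3} gives $\sigma\equiv0$. Since $\nabla\psi_0$ and $T$ are independent, \eqref{p4} gives the rest of \eqref{cond}. Hence $\rho$ is uniform and \eqref{p6} applies.

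In \eqref{p6} take for $\partial_i\partial_j\partial_k\psi_0$ the real and imaginary parts of $z_iz_jz_k$, where $z=e_1+ie_2$ and $e_1,e_2$ are orthonormal. We get $(b\cdot z)(\Omega\cdot z)^2=0$. If $b$ and $\Omega$ were both non-zero, a choice of $e_1\times e_2$ parallel to neither would contradict this. So $b=0$ on the open set where $\Omega\ne0$. There $S=0$, which contradicts \eqref{Srot}. Thus $\Omega\equiv0$, and \eqref{Srot} gives $S^\circ=0$. This is \eqref{FP}. The argument applies to any open subset of $U$ and any ball in (II), which proves the last statement.

For optimality, take $V=0$, constant $\rho$, constant $\Omega\neq0$, and
\[
v=\Omega\times x,\qquad p=p_c+\rho\big[\tfrac12\beta|x|^2-(\Omega\cdot x)^2\big],\qquad
\Psi=\tfrac12|\Omega\times x|^2-\frac p\rho ,
\]
with $3\beta=4|\Omega|^2-4\pi G\rho$. This solves \eqref{fluid} near $x=0$. It satisfies \eqref{cond} but not \eqref{FP}. By \eqref{p6}, every quiet perturbation has $\rho'=\hat\rho=O(t^6)$.
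\end{proof}

Statement (b) would follow from any finite speed of propagation. So a density signal is either limited by the sound speed or instantaneous. Only $G\ne0$ was used, so the theorem also holds for an electron fluid in a fixed ion background.

Theorem 1 also decides when the density is a Klein--Gordon field. We say that $f$ obeys a \emph{closed wave equation} if all perturbations satisfy one equation
\[
\partial_t^2f=M_1\partial_tf+M_0f,
\]
where $M_0,M_1$ are spatial differential operators of any order with smooth coefficients. This includes the Klein--Gordon equation in any metric with $g^{tt}\ne0$, with any variable mass and any smooth rescaling of the field.

\begin{theorem}
The density perturbation $\rho'$, or $\hat\rho$, obeys a closed wave equation if and only if the cloud is a Friedmann cloud. In that case it obeys the tachyon equation \eqref{KG}, with $\chi=-\rho'/\rho$.
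\end{theorem}

\begin{proof}
Sufficiency was shown in Section 3. Conversely, if $f$ obeys a closed wave equation and $f=\partial_tf=0$ near a point at some time, then all time derivatives of $f$ vanish there. So (c) holds, and the cloud satisfies \eqref{FP}.

Suppose that $b\ne0$ at an event $(t_0,x_0)$, and let $n$ be a unit vector orthogonal to this value $b_0$. Choose a compactly supported divergence-free initial displacement equal to $(n\cdot(x-x_0))^2b_0$ near $x_0$, with $D\xi=0$. Then $\chi=\partial_t\chi=0$ initially. But \eqref{sys1} gives $\partial_t^2\chi=2|b_0|^2\ne0$ at the event, a contradiction. Hence $\nabla p\equiv0$.
\end{proof}

We note two consequences.

\emph{Sonic horizons leak.} In a steady Friedmann--Pekeris cloud, $H=0$ and $D\rho=Dp=0$, so the Mach number is constant along streamlines. Consider a steady self-gravitating flow that accelerates through a sonic horizon. Condition (d) fails on every open set where the Mach number changes along streamlines. By Theorem 1, a suitable disturbance in any ball behind the horizon immediately changes the density outside it.

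\emph{Stratified spheres have a precursor.} For a static spherical cloud with $V=0$, the tidal tensor is $E=4\pi G(\rho-\bar\rho)(e_re_r)^\circ$, where $\bar\rho(r)$ is the mean density inside radius $r$. Equation \eqref{p4} becomes
\begin{equation}\label{star}
\frac{\hat\rho}{\rho}=\frac{\pi G}{3}(\bar\rho-\rho)\,t^4\,\partial_r^2\psi_0+O(t^5).
\end{equation}
The leading term does not involve the sound speed.

\section{Cloud Made of BEC}

A self-gravitating condensate of particles of mass $m$ and coupling $g>0$ obeys the Gross--Pitaevskii--Poisson equations. In the Thomas--Fermi approximation it is a barotropic fluid with $p=g\rho^2/2m^2$, so Theorems 1 and 2 apply. For a barotropic fluid, uniform density implies uniform pressure. Respecting the sound cone, obeying a closed wave equation and being a Friedmann cloud are then equivalent.

The equilibrium halo is \cite{bh}
\[
\rho=\rho_c\,j_0(k_Jr),\qquad r<\pi/k_J,\qquad k_J^2=4\pi Gm^2/g,
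\]
where $j_n$ are the spherical Bessel functions. Here $\bar\rho=3\rho_cj_1(k_Jr)/(k_Jr)$, so $\bar\rho-\rho=\rho_cj_2(k_Jr)$. Equation \eqref{star} gives
\[
\frac{\hat\rho}{\rho}=\frac{\pi G\rho_c}{3}\,j_2(k_Jr)\,t^4\,\partial_r^2\psi_0+O(t^5).
\]
The factor $j_2(k_Jr)$ is positive everywhere in the halo except at its centre.

When quantum pressure is kept there is no sharp sound cone, but Theorem 2 has a counterpart. Write $v'=\nabla\vartheta$ and $\delta=\rho'/\rho$. On a smooth background with $\rho>0$, which is necessarily irrotational, the linearized equations are
\[
D\delta=-\nabla^2\vartheta-\nabla\ln\rho\cdot\nabla\vartheta,\qquad
D\vartheta=-\psi-c_s^2\delta+\frac{\hbar^2}{4m^2\rho}\nabla\cdot(\rho\nabla\delta).
\]
The construction (I) carries over. After the cutoff, the linearized wave function obeys the free Schr\"odinger equation plus terms bounded on each $H^k$. We take initial data $\rho'=-\nabla\cdot(\rho\xi)$ and $\vartheta=0$, with $\xi$ as in (II).

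Near $x_0$ we have $\vartheta=-t\psi_0+O(t^2)$, and \eqref{p2} again holds. So a closed wave equation requires $\nabla\rho\equiv0$. Then $\nabla^2v=\nabla\theta=0$, and eliminating $\psi$ gives
\[
D^2\delta+\tfrac23\theta D\delta-c_s^2\nabla^2\delta+\frac{\hbar^2}{4m^2}\nabla^4\delta-4\pi G\rho\,\delta=2\sigma:\nabla\nabla\vartheta .
\]
Hence $\delta=-\frac13t^3\sigma:T+O(t^4)$, and a closed wave equation also requires $\sigma\equiv0$. Conversely, the displayed equation is closed when $\sigma\equiv0$. It is then the known equation for a uniform condensate \cite{chavanis,bek}. Thus, with quantum pressure included, $\rho'$ obeys a closed wave equation exactly on Friedmann backgrounds.

\section{Perturbations of Finite Amplitude}

Consider a Friedmann--Pekeris cloud and a second smooth solution of \eqref{fluid}, marked by tildes, with the same $K$ and $V$. Suppose that their densities, pressures and velocities agree near $x_0$ at $t=0$. The initial difference $\psi_0=\tilde\Psi-\Psi$ is harmonic there, and we again put $T=\nabla\nabla\psi_0$. No smallness is assumed.

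Let the element at $x$ in the first flow be at $x+\xi$ in the second. Write $[f]=\tilde f(t,x+\xi)-f(t,x)$, so that $[Df]=D[f]$ and $[v]=D\xi$. Euler's equation again gives \eqref{lead}. Conservation of mass gives
\[
\ell\equiv[\ln\rho]=-\ln\det(I+B)=O(t^3),\qquad [\theta]=-D\ell=O(t^2).
\]
Then $D[p]=-[K\theta]$ gives $[p]=O(t^3)$.

Differentiation with respect to the displaced position is the operator $\partial_i-(\partial_i\xi_j)\partial_j+O(t^4)$. Consequently
\[
[A]=-tT+O(t^2),\qquad [\nabla\cdot b]=-b\cdot\nabla^2\xi-2S:B+O(t^3)=O(t^3).
\]
The last step uses $S=\lambda I$ and $\nabla^2\psi_0=0$. Also $[\nabla^2V]=0$ and $[\tr A^2]=2H[\theta]+\tr([A]^2)$. Subtracting the two copies of \eqref{ray}, we obtain
\[
D^2\ell+2HD\ell=t^2\,T:T+O(t^3).
\]
Since $\rho$ is uniform, it follows that
\begin{equation}\label{nonlin}
\frac{\tilde\rho(t,x)}{\rho(t)}=1+\frac{t^4}{12}\,T:T+O(t^5).
\end{equation}
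This is the short-time form of the tidal term familiar from second-order cosmological perturbation theory \cite{peebles}.

Suppose that $\psi_0$ is the potential of a mass rearrangement inside a ball, and that it is not identically zero outside the ball. It is analytic there and decays at infinity, so $T\ne0$ on a dense open subset of the exterior. At those points the fluid is compressed immediately. The causality of Friedmann--Pekeris clouds is therefore a property of the linear theory only.

\section{Summary and Conclusions}

We have extended the analogue tachyon from the static Jeans cloud to every smooth self-gravitating flow. The compression obeys the exact equation \eqref{master}, which always contains the tachyonic term $-4\pi G\rho\chi$. The density obeys a closed wave equation exactly on Friedmann clouds. It respects the sound cone exactly on the larger Friedmann--Pekeris family.

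Signals outside the sound cone are thus absent in precisely the cases where the density is a free analogue tachyon, and in the rest of this family. In every other cloud they are present, and they are carried by the Newtonian field. A density gradient produces a precursor of order $t^2$, shear one of order $t^3$, and a tidal field or rotation one of order $t^4$. When the last two effects cancel, a precursor of order $t^6$ remains. At finite amplitude even the exceptional clouds have the precursor \eqref{nonlin}.

These results concern smooth, non-dissipative, Newtonian flows. The causality that is violated is that of the acoustic metric. No signal travels backwards in Newtonian time.

\end{document}
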